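\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Optimal regularity for the fractional KPZ equation]{The stationary KPZ equation with fractional diffusion: optimal regularity in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential integrability of all weak solutions to the problem
$$
\left\{\begin{array}{rcll}
\Ds u&=&|\n u|^{2s}+\lambda f&\text{in }\Om,\\
u&=&0&\text{in }\ren\setminus\Om,
\end{array}\right.
$$
where $\Om$ is a bounded $\mathcal C^2$ domain, $N\ge2$, $s\in(\frac12,1)$ and $f\ge0$. This answers a question of Abdellaoui and Peral.

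In the interior, $e^{Nu/c_*}$ belongs to weak $L^1$, where $c_*\log\frac1{|x|}$ is the explicit singular solution. Up to the boundary, $\exp(a\,u^{1-\frac1{2s}})$ is integrable for all $a$ below an explicit constant. Both constants are optimal, even for $f=0$. In particular, unlike in the case $s=1$, there are solutions with $e^{\alpha u}\notin L^1(\Om)$ for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the regularity of arbitrary weak solutions to the stationary Kardar--Parisi--Zhang problem (see \cite{KPZ}) with fractional diffusion and critical growth,
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\Ds u&=&|\n u|^{2s}+\lambda f&\text{in }\Om,\\
u&=&0&\text{in }\ren\setminus\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\ren$ is a bounded $\mathcal C^2$ domain, $N\ge2$, $s\in(\frac12,1)$, $\lambda\ge0$ and $0\le f\in L^1(\Om)$. The operator
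$$
\Ds u(x)=C_{N,s}\,\mathrm{P.V.}\int_{\ren}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy
$$
is normalized to have symbol $|\xi|^{2s}$.

For $s=1$ the problem is well understood, thanks to the Hopf--Cole change $u\mapsto e^u-1$. We refer to \cite{FM} and \cite{HMV} for existence. Abdellaoui, Dall'Aglio and Peral \cite{ADP} proved that every solution in $W^{1,2}_0(\Om)$ satisfies
\begin{equation}\label{local}
e^{\alpha u}-1\in W_0^{1,2}(\Om)\quad\text{for all }\alpha<\tfrac12 .
\end{equation}
From this they obtained a description of all solutions in terms of singular measures; see also \cite{T}.

For $s<1$, Chen and V\'eron \cite{CV} treated gradient powers below $\frac N{N-2s+1}$. Abdellaoui and Peral \cite{AP} constructed solutions for larger powers, including $2s$, and the evolution problem is studied in \cite{APPS}. For the critical power, the gain of regularity in \cite{AP} concerns the particular solution built there. No Hopf--Cole change is known, and the second open problem of \cite{AP} asks for the optimal regularity of \emph{any} solution, that is, for the counterpart of \eqref{local}. To our knowledge, no exponential estimate for general weak solutions has appeared.

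The answer has two parts. In the interior, the relevant constant is
\begin{equation}\label{cstar}
c_*=2\left(\frac{\Gamma(s)\,\Gamma(\frac N2)}{\Gamma(\frac N2-s)}\right)^{\frac1{2s-1}},
\end{equation}
for which $c_*\log\frac1{|x|}$ solves $\Ds u=|\n u|^{2s}$. We prove that the level sets of every nonnegative supersolution decay at least as fast as those of this function:
$$
|\{x\in K: u(x)>t\}|\le C\,e^{-Nt/c_*}\quad\text{for every compact }K\subset\Om .
$$
For $s=1$ and $N\geq 3$ one has $c_*=N-2$, and this is the optimal summability of the superharmonic function $e^u$.

Near the boundary a purely nonlocal effect appears. We prove that every weak solution satisfies
$$
\int_\Om\exp\big(a\,u^{\frac{2s-1}{2s}}\big)\,dx<\infty\quad\text{for all }a<a_*,
$$
where
\begin{equation}\label{astar}
a_*=\frac{2s}{2s-1}\left(\frac{\pi}{\Gamma(2s)\sin\pi s}\right)^{\frac1{2s}}\max\Big\{4s-1,\ \frac{N(2s-1)}{N-2s}\Big\}.
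\end{equation}

Neither constant can be improved. For bounded $f$ and small $\lambda$ we construct a solution such that $e^{Nu/c_*}$ is integrable on no ball of $\Om$, and the last integral diverges for every $a>a_*$. Hence the direct analogue of \eqref{local}, namely $e^{\alpha u}-1\in H^s_0(\Om)$, is false for every $\alpha>0$.

The main new tool is Lemma \ref{flux}, which replaces the Hopf--Cole change. It is a sharp inequality between the Newtonian field $A$ of a discrete measure, its Riesz potential and its entropy. Its proof consists in integrating $\operatorname{div}(A\log|A|)$.

Section \ref{S2} collects the linear theory and a Morrey estimate. Sections \ref{S3} and \ref{S4} contain the interior and the global result. Optimality is proved in Section \ref{S5}, and Section \ref{S6} lists the questions that we leave open.

\section{Preliminaries and auxiliary results.}\label{S2}

From now on we write
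$$q=2s\in(1,2),\qquad q'=\frac q{q-1}>2,\qquad d(x)=\operatorname{dist}(x,\partial\Om),\qquad \omega=|\mathbb S^{N-1}|,$$
and $u_B$ is the mean of $u$ on $B$. By \eqref{cstar}, the fundamental solution of $\Ds$ is
\begin{equation}\label{fund}
\Phi(x)=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)}|x|^{q-N}=\frac{|x|^{q-N}}{\omega\,c_*^{q-1}}.
\end{equation}
We set
$$
k_s=\frac{\Gamma(2s)\sin\pi s}\pi,\quad b_s=q'k_s^{-1/q},\quad \alpha_*=\max\Big\{1,\frac{q-1}{N-q}\Big\},\quad\gamma_*=q-1+q\alpha_*,
$$
so that $a_*=b_s\gamma_*$.

Let $\kappa(x)=C_{N,s}\int_{\ren\setminus\Om}|x-y|^{-N-q}dy$. In a half-space, $\kappa=k_sd^{-q}$. Since $\Om$ is of class $\mathcal C^2$, it follows that
\begin{equation}\label{kill}
\kappa\simeq d^{-q},\qquad d^q\kappa\to k_s\ \text{ uniformly as }d\to0 .
\end{equation}
We will also use that
\begin{equation}\label{layer}
|\{y\in\Om\cap B_\rho(x): d(y)<t\}|\le C\rho^{N-1}t .
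\end{equation}

Let $\G(x,y)$ be the Green function of $\Ds$ in $\Om$, and let $\G[g]=\int_\Om\G(\cdot,y)g(y)\,dy$, extended by zero. The following three estimates come from \cite{CS,K}, from \cite{BKN} and from \cite{AGV}, respectively.

\begin{Lemma}
For $x,y\in\Om$ we have
\begin{gather}
\G(x,y)\simeq|x-y|^{q-N}\Big(\frac{d^s(x)}{|x-y|^s}\wedge1\Big)\Big(\frac{d^s(y)}{|x-y|^s}\wedge1\Big),\label{G1}\\
|\n_x\G(x,y)|\le \frac{C\,\G(x,y)}{|x-y|\wedge d(x)},\label{G2}\\
\G[d^{-1/2}]\simeq d^s,\qquad \G[d^{-q}]\simeq1.\label{G3}
\end{gather}
\end{Lemma}

Let $u=\G[g]$ with $g\ge0$. By \eqref{G3} and the symmetry of $\G$,
\begin{equation}\label{mass}
\int_\Om u\,d^{-q}dx\simeq\int_\Om g\,dx.
\end{equation}
Moreover,
\begin{equation}\label{harnack}
u_{B}\le C\inf_Bu\quad\text{for }B=B_{d(x)/2}(x).
\end{equation}
Indeed, \eqref{G1} gives this for each $\G(\cdot,y)$, on distinguishing whether $|y-x|<\frac34d(x)$ or not.

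We also need a standard consequence of the maximum principle, applied on an exhaustion of $\Om$:
\begin{itemize}
\item[(R)] if $w\in\mathcal C(\ren)$ vanishes outside $\Om$, and $\Ds w=g$ in $\mathcal D'(\Om)$ with $g\in L^\infty_{loc}(\Om)$ bounded from below, then $w=\G[g]$.
\end{itemize}

\begin{Definition}
A \emph{weak solution} to \eqref{P} is a function $u\in W^{1,q}_0(\Om)$ such that $u=\G[|\n u|^q+\lambda f]$.

A \emph{local supersolution} is a function $u\ge0$ on $\ren$ such that $(1+|x|)^{-N-q}u\in L^1(\ren)$, $u\in W^{1,q}_{loc}(\Om)$ and
\begin{equation}\label{super}
\int_\Om|\n u|^q\phi\,dx\le\int_{\ren}u\,\Ds\phi\,dx\quad\text{for all }0\le\phi\in\mathcal C_0^\infty(\Om).
\end{equation}
\end{Definition}

The first notion is the duality solution of \cite{CV,AP}, with right-hand side in $L^1(\Om)$. Weak solutions are local supersolutions. Since $q=2s$, inequality \eqref{super} is invariant under dilations of the variable $x$.

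\subsection{A Morrey estimate}
We use test functions with polynomial decay, as is done for fractional diffusion in \cite{BV}.

\begin{Lemma}\label{morrey}
Let $u$ be a local supersolution and $B_{4R}(x_0)\subset\subset\Om$. Then, for $0<r\le R$,
$$
r^{q-N}\int_{B_r(x_0)}|\n u|^q\,dx\le C(N,s)\Big(1+\Big(\frac rR\Big)^qu_{B_{4R}(x_0)}\Big).
$$
\end{Lemma}

\begin{proof}
We may assume $x_0=0$ and $R=1$. Fix $M$ with $N<M<N+q(q-1)$, and a radial cut-off $\psi\in\mathcal C_0^\infty(B_4)$ equal to $1$ on $B_3$. The function $\phi=\psi\,(1+|x|^2/r^2)^{-M/2}$ satisfies $|D^k\phi|\le Cr^M(r+|x|)^{-M-k}$ for $k\le2$. Splitting the integral that defines $\Ds\phi(x)$ at $|y-x|=\frac12(r+|x|)$, we get
$$|\Ds\phi(x)|\le Cr^N(r+|x|)^{-N-q}.$$
The field $F(x)=\frac{x}{\omega|x|^N}\int_{B_{|x|}}\Ds\phi$ has divergence $\Ds\phi$. Since $\int_{\ren}\Ds\phi=0$, it satisfies $|F(x)|\le Cr^N(r+|x|)^{1-N-q}$.

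Take a cut-off $\eta\in\mathcal C_0^\infty(B_3)$ equal to $1$ on $B_2$. Outside $B_4$ we have $u\Ds\phi\le0$. Hence, by \eqref{super} and Young's inequality,
\begin{align*}
\int|\n u|^q\phi&\le-\int\eta F\cdot\n u+\int_{B_4}u\operatorname{div}((1-\eta)F)\\
&\le\frac12\int|\n u|^q\phi+C\int_{B_3}|F|^{q'}\phi^{1-q'}+Cr^N\int_{B_4}u.
\end{align*}
The upper bound on $M$ means that $(N+q-1)q'-M(q'-1)>N$. So the middle term is at most $Cr^{N-q}$, and the lemma follows.
\end{proof}

\section{Optimal interior regularity.}\label{S3}

The goal of this section is the following theorem, in which $\Om$ may be any open set.

\begin{Theorem}\label{int}
Let $u$ be a local supersolution and let $K\subset\Om$ be compact. There is a constant $C$ such that
$$
|\{x\in K: u(x)>t\}|\le C\,e^{-Nt/c_*}\quad\text{for all }t>0.
$$
In particular, $e^{\alpha u}\in L^1_{loc}(\Om)$ for every $\alpha<N/c_*$.
\end{Theorem}

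We will replace a level set by finitely many balls, and compute the mean of $u$ on them in two ways, with the Riesz kernel and with the Newtonian kernel. The next lemma compares the two.

\subsection{A sharp inequality for Newtonian fields}

\begin{Lemma}\label{flux}
Let $B_{2r_i}(y_i)\subset B_1$, $1\le i\le n$, be disjoint balls, and let $p_i>0$ with $\sum p_i=1$. Define $D=B_3\setminus\bigcup_i\overline{B_{r_i}(y_i)}$ and
$$
A(x)=\sum_ip_i\frac{x-y_i}{|x-y_i|^N},\quad V(x)=\sum_i\frac{p_i}{|x-y_i|^{N-q}},\quad \beta_j=\sum_{i\ne j}\frac{2^{N-1}p_i}{|y_i-y_j|^{N-1}}.
$$
Then
$$
\frac1\omega\int_D\frac{|A|^{q'}}{V^{q'-1}}\,dx\le\frac1N\sum_jp_j\log\frac{p_j}{r_j^N}+\sum_j\beta_jr_j^{N-1}+C(N).
$$
\end{Lemma}

\begin{proof}
The field $A$ is real analytic away from the points $y_i$, so $A\ne0$ almost everywhere. Let $\theta_i(x)$ be the angle between $A(x)$ and $x-y_i$. Then $|A|=\sum p_i|x-y_i|^{1-N}\cos\theta_i$. Since $1-N=\frac{q-N}q-\frac N{q'}$, H\"older's inequality and $q'\ge2$ give
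\begin{equation}\label{holder}
\frac{|A|^{q'}}{V^{q'-1}}\le\sum_ip_i\frac{|\cos\theta_i|^{q'}}{|x-y_i|^N}\le\sum_ip_i\frac{\cos^2\theta_i}{|x-y_i|^N}.
\end{equation}
On the other hand, $\operatorname{div}A=0$ in $D$, and therefore
\begin{equation}\label{null}
\operatorname{div}(A\log|A|)=\frac{\langle (DA) A,A\rangle}{|A|^2}=\sum_ip_i\frac{1-N\cos^2\theta_i}{|x-y_i|^N}.
\end{equation}
The divergence theorem applies despite the zeros of $A$: replace $|A|$ by $(|A|^2+\e^2)^{1/2}$ and use dominated convergence. Since $|A|\le1$ on $\partial B_3$, we deduce from \eqref{holder} and \eqref{null} that
\begin{equation}\label{aux}
\frac N\omega\int_D\frac{|A|^{q'}}{V^{q'-1}}\le\sum_jp_j\log\frac4{r_j}+\frac1\omega\sum_j\int_{\partial B_{r_j}(y_j)}A\cdot\nu\,\log|A|+C(N),
\end{equation}
where $\nu$ points out of the small balls.

On $\partial B_{r_j}(y_j)$ we have $|A|\le\Lambda_j:=p_jr_j^{1-N}+\beta_j$, and the flux of $A$ is $\omega p_j$. Write $\log|A|=\log\Lambda_j+\log(|A|/\Lambda_j)$ and use $|t\log t|\le1$ on $[0,1]$. This gives
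\begin{align*}
\frac1\omega\int_{\partial B_{r_j}(y_j)}A\cdot\nu\,\log|A|&\le p_j\log\Lambda_j+\Lambda_jr_j^{N-1}\\
&\le p_j\log(p_jr_j^{1-N})+p_j+2\beta_jr_j^{N-1}.
\end{align*}
Inserting this in \eqref{aux} and using $N\ge2$, we obtain the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{int}}
By covering and scaling we may assume that $B_{20}\subset\subset\Om$ and that $K$ is a cube $Q_0\subset B_1$. Constants may depend on $N$, $s$ and $\|u\|_{L^1(B_{20})}$. Put $v=u/c_*$. By Lemma \ref{morrey},
\begin{equation}\label{M}
\int_{B_r(x)}|\n v|^q\le Cr^{N-q},\qquad\int_{B_r(x)}|\n v|\le Cr^{N-1}\qquad(x\in B_1,\ r\le4).
\end{equation}
Let $E_k=\{x\in Q_0:v>k\}$ for $k\in\mathbb N$. We have to bound the sequence $e^{Nk}|E_k|$. It is enough to do so at the large indices where the sequence increases. Using Chebyshev's inequality, we may thus assume
\begin{equation}\label{record}
|E_{k-1}|\le2^{-N-1}|Q_0|,\qquad|E_{k-1}|<e^N|E_k|.
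\end{equation}

\textsc{First step: choice of the balls.}
The Calder\'on--Zygmund decomposition covers $E_{k-1}$, up to a null set, by disjoint dyadic subcubes $Q$ of $Q_0$ with
$$2^{-N-1}|Q|<|E_{k-1}\cap Q|\le\tfrac12|Q|.$$
By \eqref{record}, their total volume is at most $2^{N+1}e^N|E_k|$. So the cubes with $|E_k\cap Q|<2^{-N-2}e^{-N}|Q|$ contain at most half of $E_k$. Among the others we choose finitely many, $Q_1,\dots,Q_n$, with $\sum|Q_i|\ge\frac14|E_k|$. Let $y_i$ be the center and $4r_i$ the side of $Q_i$, and set
$$
\Sigma=\sum_ir_i^N\ge c|E_k|,\qquad p_i=r_i^N/\Sigma .
$$
We use the notation of Lemma \ref{flux}.

We have $v>k$ on a fixed proportion of $Q_i$, and $v\le k-1$ on half of $Q_i$. Hence Poincar\'e's inequality yields
\begin{equation}\label{active}
\int_{Q_i}|\n v|^q\ge c\,r_i^{N-q}.
\end{equation}
Let $\varphi_i$ be a standard radial mollifier supported in $B_{r_i}(y_i)$, and put $\varphi=\sum p_i\varphi_i$. By \eqref{M}, the mean oscillation of $v$ on $Q_i$ is at most $C$. Therefore $v_{Q_i}\ge k-C$, and
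\begin{equation}\label{T}
T:=\int v\varphi\ge k-C.
\end{equation}

\textsc{Second step: the interaction between the balls.}
We claim that
\begin{equation}\label{inter}
\sum_j\beta_jr_j^{N-1}\le C.
\end{equation}
Let $I_j=\{i\ne j: r_i\le r_j\}$. For $\rho\ge r_j$, the cubes $Q_i$ with $i\in I_j$ and $|y_i-y_j|\le\rho$ are disjoint and lie in $Q_0\cap B_{C\rho}(y_j)$. By \eqref{active} and \eqref{M}, the sum of $r_i^{N-q}$ over these cubes is at most $C\rho^{N-q}$. Since $|y_i-y_j|\geq r_j$ and $q>1$,
$$
\sum_{i\in I_j}\frac{r_i^{N-1}}{|y_i-y_j|^{N-1}}\le Cr_j^{q-1}\sum_{l\ge0}(2^lr_j)^{1-N}(2^lr_j)^{N-q}\le C.
$$
Now $r_i^Nr_j^{N-1}\le(r_i\vee r_j)^N(r_i\wedge r_j)^{N-1}$, so
$$
\sum_j\beta_jr_j^{N-1}\le\frac C\Sigma\sum_jr_j^N\sum_{i\in I_j}\frac{r_i^{N-1}}{|y_i-y_j|^{N-1}}\le C.
$$

\textsc{Third step: two estimates for $T$.}
Fix a cut-off $\psi\in\mathcal C_0^\infty(B_4)$ equal to $1$ on $B_3$, and take $\phi=\psi\,(\Phi*\varphi)$ in \eqref{super}. The function $(1-\psi)(\Phi*\varphi)$ is bounded in $\mathcal C^2(\ren)$ by a constant. Hence $\Ds\phi\le\varphi+C$ in $B_4$, while $\Ds\phi\le0$ outside $B_4$.

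Since $q<2$, the function $|x|^{q-N}$ is subharmonic away from the origin. So \eqref{fund} gives $\omega c_*^{q-1}\Phi*\varphi\ge V$ in $D$. Dividing \eqref{super} by $c_*$, we find
\begin{equation}\label{one}
\frac1\omega\int_D|\n v|^qV\le T+C.
\end{equation}

Next let $\tilde A=\frac x{|x|^N}*\varphi$, so that $\operatorname{div}\tilde A=\omega\varphi$. By Newton's theorem, $\tilde A=A$ outside the balls $B_{r_j}(y_j)$, and $|\tilde A|\le Cp_jr_j^{1-N}+\beta_j$ in $B_{r_j}(y_j)$. Using \eqref{M} and \eqref{inter}, we get
\begin{equation}\label{two}
T=-\frac1\omega\int\n(\psi v)\cdot\tilde A\le\frac1\omega\int_D|\n v||A|+C.
\end{equation}

By Young's inequality, \eqref{one} and \eqref{two} give
$$
T\le\frac Tq+\frac1{q'\omega}\int_D\frac{|A|^{q'}}{V^{q'-1}}+C.
$$
Thus Lemma \ref{flux} and \eqref{inter} imply $T\le\frac1N\log\frac1\Sigma+C$. Together with \eqref{T}, this gives $|E_k|\le C\Sigma\le Ce^{-Nk}$. \qed

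\section{Optimal regularity up to the boundary.}\label{S4}

Where $u$ is large and $d$ is small, the main part of $\Ds u$ turns out to be $\kappa u$. So the equation behaves like the first order inequality $|\n u|^q\le k_su\,d^{-q}$. We prove this for a local average of $u$ and deduce the following result.

\begin{Theorem}\label{glob}
Let $u=\G[g]\in W^{1,q}_{loc}(\Om)$, where $g\in L^1(\Om)$ and $g\ge|\n u|^q$. Then
$$\int_\Om\exp(a\,u^{1/q'})\,dx<\infty\quad\text{for all }0<a<a_*.$$
In particular, this holds for every weak solution to \eqref{P}.
\end{Theorem}

\begin{proof}
Let $0<\e<\frac1{10}$. Constants $C$ do not depend on $\e$, while $C_\e$ may. Let $\phi_x$ be a standard mollifier supported in $B^x=B_{\e d(x)}(x)$, and put $\tilde u(x)=\int u\phi_x$. Since $d$ is $1$-Lipschitz, $\tilde u$ is locally Lipschitz and
\begin{equation}\label{gradt}
|\n\tilde u(x)|\le(1+\e)\Big(\int|\n u|^q\phi_x\Big)^{1/q}.
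\end{equation}
By Lemma \ref{morrey} and \eqref{harnack}, whenever $|z-x|\le d(x)/10$ and $r\le d(x)/10$,
\begin{equation}\label{MW}
r^{q-N}\int_{B_r(z)}|\n u|^q\le C\Big(1+\Big(\frac r{d(x)}\Big)^q\tilde u(x)\Big).
\end{equation}

\textsc{First step: a first order inequality.}
Fix $x$, write $d=d(x)$, and let
$$K_x=\{y\in\Om:|y-x|\le d/\e,\ d(y)\ge\e d\}.$$
This set is covered by at most $C_\e$ balls $B_{d(y)/10}(y)$. Each of them is joined to $B_{d/10}(x)$ by a chain of at most $C_\e$ balls of the same type, in which consecutive balls share a fixed proportion of their volume. By \eqref{harnack}, $\tilde u\le C_\e\tilde u(x)$ at all the centers. Hence \eqref{MW} and Poincar\'e's inequality give
$$
\int_{K_x}|u-\tilde u(x)|\le C_\e d^N(1+\tilde u(x))^{1/q}.
$$
We have $|\Ds\phi_x|\le C_\e d^{-N-q}$ everywhere and $\Ds\phi_x\le0$ outside $K_x$. Moreover, by \eqref{kill} and \eqref{layer}, there is $d_\e>0$ such that
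$$
\int_{\ren\setminus K_x}|\Ds\phi_x|\le\int\kappa\phi_x+C\e d^{-q}\le(1+C\e)k_sd^{-q}\quad\text{if }d<d_\e.
$$
Since $u\ge0$ and $\int\Ds\phi_x=0$, it follows that
\begin{align*}
\int|\n u|^q\phi_x&\le\int_{\ren}(u-\tilde u(x))\Ds\phi_x\\
&\le\Big(C_\e(1+\tilde u(x))^{1/q}+(1+C\e)k_s\tilde u(x)\Big)d^{-q}.
\end{align*}
Put $m=\tilde u+M_\e$, with $M_\e\ge\e^{-q}$ large. By Young's inequality, the right-hand side is at most $(1+C\e)k_s\,m(x)\,d^{-q}$. In view of \eqref{gradt}, there is $C_1$ independent of $\e$ such that
\begin{equation}\label{lip}
\tau:=\frac{b_s\,m^{1/q'}}{1+C_1\e}\quad\text{satisfies}\quad|\n\tau|\le\frac1d\quad\text{in }\{d<d_\e\}.
\end{equation}
Note that $\tau$ is bounded on $\{d\ge d_\e\}$.

\textsc{Second step: the level sets of $\tau$.}
By Fubini's theorem and \eqref{mass}, $\int\tilde u\,d^{-q}\le C\int u\,d^{-q}<\infty$. So there is $S_0$ with $\int_{\{\tau>S_0\}}d^{-q}<\infty$.

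Let $S$ be large. We use normal coordinates $x=\xi+t\nu(\xi)$, with $\xi\in\partial\Om$, $\nu$ the inner normal and $t=d(x)$. Integrating \eqref{lip} along a normal gives $\tau\le C_\e+\log\frac1d$, and hence $d\le C_\e e^{-S}$ on $\{\tau>S\}$.

In the same way, $\tau(\xi+t\nu)>S$ implies $\tau(\xi+te^{S_0-S}\nu)>S_0$. Changing variables in $t$, we get
\begin{equation}\label{energy}
\int_{\{\tau>S\}}d^{-q}dx\le C_\e e^{-(q-1)S}.
\end{equation}
If $\tau(x)>S$, then $\tau>S-1$ in $B_{d(x)/2}(x)$, so \eqref{energy} yields $d(x)^{N-q}\le C_\e e^{-(q-1)S}$. The two bounds on $d$ say that $d\le C_\e e^{-\alpha_*S}$ on $\{\tau>S\}$. Using \eqref{energy} again,
$$|\{\tau>S\}|\le C_\e e^{-\gamma_*S}.$$
Therefore $\exp(a\,m^{1/q'})\in L^1(\Om)$ as soon as $a(1+C_1\e)<a_*$.

\textsc{Third step: return to $u$.}
Since $m\ge\e^{-q}$, \eqref{MW} shows that
$$\int_{B^x\cap B_r(z)}|\n u|\le C\e\,m(x)^{1/q}r^{N-1}$$
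for all balls $B_r(z)$. By the John--Nirenberg inequality \cite[Theorem 7.21]{GT}, there is $c>0$ independent of $\e$ such that
$$
\frac1{|B^x|}\int_{B^x}\exp\Big(\frac{c\,|u-\tilde u(x)|}{\e\,m(x)^{1/q}}\Big)\le C.
$$
By concavity, $u^{1/q'}\le m(x)^{1/q'}+m(x)^{-1/q}|u-\tilde u(x)|$. So if $\e\le c/a$, the mean of $\exp(au^{1/q'})$ on $B^x$ is at most $C\exp(a\,m(x)^{1/q'})$. We choose $\e$ small, integrate in $x$, and apply Fubini's theorem.
\end{proof}

\section{Optimality: existence of singular solutions.}\label{S5}

We call $v=\G[g_v]$ a \emph{strict supersolution} to \eqref{P} if $g_v\in L^1(\Om)$, $v$ is locally Lipschitz in $\Om$, and there are constants $C_v,\e_v>0$ such that
$$
v+d|\n v|\le C_vd^s,\qquad e_v:=g_v-|\n v|^q-\lambda f\ge\e_vd^{-1/2}.
$$
By \eqref{G1}--\eqref{G3}, $|\n\G[d^{-1/2}]|\le Cd^{s-1}$. Also $q(1-s)<\frac12$. Hence, if $f\in L^\infty(\Om)$, the function $t\,\G[d^{-1/2}]$ is a strict supersolution for small $t$ and all sufficiently small $\lambda\ge0$.

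\begin{Theorem}\label{opt}
Assume that \eqref{P} has a strict supersolution; for instance, let $f$ be bounded and $\lambda$ small. Then \eqref{P} has a weak solution $u$ such that
\begin{enumerate}
\item $e^{Nu/c_*}\notin L^1(B)$ for every ball $B\subset\Om$;
\item $\exp(a\,u^{1/q'})\notin L^1(\Om)$ for every $a>a_*$;
\item $|\n u|\notin L^p(B)$ for every $p>2s$ and every ball $B\subset\Om$.
\end{enumerate}
In particular, $e^{\alpha u}\notin L^1(\Om)$ for every $\alpha>0$.
\end{Theorem}

We first build supersolutions that saturate the estimates. To pass from supersolutions to solutions we use the Baire category method, in the form given in \cite{DS}. The array of small peaks in Lemma \ref{osc} is modelled on \cite{CM}.

Let $X_0$ be the set of strict supersolutions with $\int_\Om g_v<M_0$, where $M_0$ is fixed so that $X_0\ne\emptyset$. Since $q\le2$,
$$|\xi+\zeta|^q\le|\xi|^q+|\zeta|^q+q|\xi|^{q-1}|\zeta|.$$
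This gives the following criterion.
\begin{itemize}
\item[(C)] Let $v\in X_0$, let $K\subset\Om$ be compact, and put $\Theta(t)=t^q+Lt$ with $L=q\|\n v\|_{L^\infty(K)}^{q-1}$. Let $w_n$ be Lipschitz functions supported in $K$, with $w_n\to0$ in $L^1$ and $\Ds w_n\in L^\infty$. If
$$\Ds w_n\ge\Theta(|\n w_n|)-\tfrac12e_v-o(1)\quad\text{uniformly in }\Om,$$
then $v+w_n\in X_0$ for large $n$.
\end{itemize}
Here we have also used (R) and the fact that $\int_\Om\Ds w_n=\int_\Om\kappa w_n\to0$.

\subsection{Interior perturbations}

\begin{Lemma}\label{log}
Let $v\in X_0$ and let $B\subset\subset\Om$ be a ball. There are $v_n\in X_0$ such that $v_n\to v$ in $L^1(\Om)$ and $\int_Be^{Nv_n/c_*}\to\infty$.
\end{Lemma}

\begin{proof}
Let $B$ be centered at $0$. For $0<\delta<\min\{q-1,N-q\}$ and $r>0$, put
$$\theta(x)=\frac1{1+|x/r|^\delta},\qquad\mu_r=c_*^q\frac{\theta}{|x|^q},\qquad U_r=\Phi*\mu_r=\frac{c_*}\omega\int\frac{\theta(y)\,dy}{|x-y|^{N-q}|y|^q}.$$
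Then $|D^kU_r|\le C_\delta r^\delta|x|^{-\delta-k}$ for $k\le2$. Integrating over $|x|<|y|<r$ only, we also get
\begin{equation}\label{below}
U_r(x)\ge c_*\log(r/|x|)-C_\delta.
\end{equation}

The integral $I=\int_{B_R}|x-y|^{q-N}|y|^{-q}dy$ depends only on $|x|/R$. So $x\cdot\n_xI=-R\,\partial_RI\to-\omega$ as $R\to\infty$. Consequently
$$
\n U_r(x)=-c_*\theta(x)\frac x{|x|^2}+\frac{c_*}\omega\int\n_x|x-y|^{q-N}\,\frac{\theta(y)-\theta(x)}{|y|^q}\,dy.
$$
A direct computation gives
$$|\theta(y)-\theta(x)|\le\theta(x)(1-\theta(x))\Big(\max\Big\{\frac{|x|}{|y|},\frac{|y|}{|x|}\Big\}^\delta-1\Big).$$
Let $\e=\frac{q-1}{q+1}$. By scaling and dominated convergence, we can fix $\delta$ so small that
$$|\n U_r|\le\frac{c_*}{|x|}\theta\,\big(1+\e(1-\theta)\big)\le\frac{c_*}{|x|}\theta^{1-\e}.$$
As $q(1-\e)=1+\e$, this yields $|\n U_r|^q\le\mu_r\theta^\e\le\mu_r(1-\e(1-\theta))$. Hence, with $\Theta$ as in (C) for $K=\overline B$,
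$$
\Theta(|\n U_r|)\le\mu_r\Big(1-\e(1-\theta)+2L(|x|/c_*)^{q-1}\Big).
$$
If $|x|,r\le\rho$, then $1-\theta\ge\frac12(|x|/\rho)^{q-1}$. So for a fixed small $\rho$, with $B_{\rho}\subset\subset B$, we have $\Theta(|\n U_r|)\le\mu_r$ in $B_\rho$ for all $r\le\rho$.

Take a cut-off $\eta\in\mathcal C_0^\infty(B)$ equal to $1$ on $B_\rho$. As $r\to0$, we have $(1-\eta)U_r\to0$ in $\mathcal C^2(\ren)$ and $\eta U_r\to0$ in $L^1$. Thus
$$\Ds(\eta U_r)\ge\Theta(|\n(\eta U_r)|)-o(1)\quad\text{in }\ren.$$
Since $\Theta$ is convex and increasing, mollification preserves this inequality. By \eqref{below} and Fatou's lemma, a fine enough mollification $w_r\in\mathcal C_0^\infty(B)$ of $\eta U_r$ has $\int_Be^{Nw_r/c_*}\ge1/r$. Now apply (C).
\end{proof}

\begin{Lemma}\label{osc}
Let $v\in X_0$, and let $\chi$ be bounded, with compact support in $\Om$ and $0\le\chi\le e_v/2$. There are $v_h\in X_0$ and sets $Z_h$, lying within distance $Ch$ of $\operatorname{supp}\chi$, such that, as $h\to0$,
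$$
v_h\to v\ \text{in }L^1(\Om),\qquad|Z_h|\to0,\qquad\liminf\int_{Z_h}|\n(v_h-v)|^q\ge c_0\int\chi .
$$
The constant $c_0>0$ depends only on $N$ and $s$.
\end{Lemma}

\begin{proof}
Fix $M$ with $N<M<q(N+1-q)$, which is possible because $1<q<N$. Let $\mu(x)=\e_0(1+|x|)^{-M}$, with $\e_0=\e_0(N,s)$ small.

Consider the cubes $Q_i$ of a grid of side $h$ on which $\int_{Q_i}\chi>0$. Let $x_i$ be their centers and $B^i=B_{h/2}(x_i)$. Define
$$\mu_i(x)=r_i^{-q}\mu\Big(\frac{x-x_i}{r_i}\Big)\mathbf 1_{B^i}(x),\qquad W_i=\Phi*\mu_i.$$
For $r_i\le h$, the mass of $\mu_i$ is continuous in $r_i$ and comparable to $r_i^{N-q}$. So for small $h$ we can choose $r_i\le Ch^{N/(N-q)}=o(h)$ with $\int\mu_i=\int_{Q_i}\chi$.

Since $M>N$,
$$|\n W_i|\le C\e_0r_i^{-1}\big(1+|x-x_i|/r_i\big)^{q-1-N}.$$
Put $\vartheta=(N+1-q)/M\in(\frac1q,1)$. In $B^i$ we obtain, uniformly in $i$,
\begin{equation}\label{bubble}
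|\n W_i|^q\le\tfrac14\mu_i,\qquad|\n W_i|\le Cr_i^{q\vartheta-1}\mu_i^\vartheta\le o(1)(1+\mu_i).
\end{equation}
The function $\zeta_i=\mu_i-\chi\mathbf 1_{Q_i}$ has mean zero, and $\|\zeta_i\|_1\le Ch^N$. Hence
$$|\n\Phi*\zeta_i|\le Ch^{N+1}(h+|x-x_i|)^{q-2-N}\quad\text{outside }B^i,$$
while $\n\Phi*\zeta_i=\n W_i+O(h^{q-1})$ in $B^i$. These errors add up to $O(h^{q-1})$, because $q<2$.

Let $\eta\in\mathcal C_0^\infty(\Om)$ be a cut-off equal to $1$ near $\operatorname{supp}\chi$. Put $\zeta=\sum\zeta_i$ and $w_h=\eta\,(\Phi*\zeta)$. The measures $\zeta$ are bounded and tend weakly to zero. So $w_h\to0$ in $L^1$ and $(1-\eta)(\Phi*\zeta)\to0$ in $\mathcal C^2(\ren)$. Thus, uniformly,
$$\Ds w_h=\sum\mu_i-\chi+o(1),\qquad\n w_h=\sum\mathbf 1_{B^i}\n W_i+o(1).$$
By \eqref{bubble}, $\Theta(|\n w_h|)\le\sum\mu_i+o(1)$. So (C) shows that $v_h=v+w_h\in X_0$.

Finally, let $Z_h=\bigcup B_{r_i}(x_i)$. The functions $r_i\n W_i(x_i+r_iz)$ converge to $\n(\Phi*\mu)(z)$, uniformly in $i$ and in $z\in B_1$. This limit is not identically zero, since $\Phi*\mu$ has a strict maximum at $0$. Hence $\int_{Z_h}|\n w_h|^q\ge c\sum r_i^{N-q}\ge c_0\int\chi$ for small $h$.
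\end{proof}

\subsection{Boundary perturbations}

\begin{Lemma}\label{bdry}
Let $v\in X_0$ and $a>a_*$. There are $v_n\in X_0$ such that $v_n\to v$ in $L^1(\Om)$ and $\int_\Om\exp(a\,v_n^{1/q'})\to\infty$.
\end{Lemma}

\begin{proof}
Fix $\e\in(0,1)$ so small that $b=(1+\e)^4b_s$ satisfies $a/b>\gamma_*+N\e$. For $S\to\infty$, define
$$r=e^{-(\alpha_*+\e)S},\qquad R=re^S,\qquad\ell^{N-1}=(r^2/R)^{q-1}e^{-\e(N-q)S}.$$
By the definition of $\alpha_*$, we have $R\le e^{-\e S}$ and $r\le\ell\to0$. Constants do not depend on $S$ unless indicated.

\textsc{First step: a supersolution with the right profile.}
Let $x_0\in\partial\Om$. Let $\delta\in\mathcal C^2(\overline\Om)$ be positive in $\Om$ and equal to $d$ near $\partial\Om$. Put
$$\varrho^2=r^2+\delta^2+\e^2(|x-x_0|-\ell)_+^2,\qquad\sigma=\log\frac{R\,\delta}{\varrho^2}.$$
Then $\sigma\le\min\{S,\log(R/\delta)\}$, $|\n\sigma|\le C/d$ and $|D^2\sigma|\le C/d^2$. Near $\partial\Om$,
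$$|\n\sigma|\le\Big|\frac1d-\frac{2d}{\varrho^2}\Big|+\frac{2\e}\varrho\le\frac{1+2\e}d.$$
Since $\delta$ and $\varrho$ are Lipschitz and $\varrho\ge\delta$, we also have
$$|\sigma(y)-\sigma(x)|\le C\log\Lambda,\qquad\Lambda=\Big(1+\frac{|x-y|}{d(x)}\Big)\Big(1+\frac{|x-y|}{d(y)}\Big).$$

For small $\beta>0$, let $\psi(t)=\beta^{-1}\log(1+e^{\beta t})$. It satisfies $\psi(t)\ge t$, $0<\psi'\le\min\{1,\beta\psi\}$ and $0<\psi''\le\beta\psi'$. Define
$$P=(\psi(\sigma)/b)^{q'}\ \text{in }\Om,\qquad P=0\ \text{outside }\Om.$$
With constants independent of $\beta$,
$$d|\n P|+d^2|D^2P|\le C\beta P,\qquad\frac{P(y)}{P(x)}-1\le\Lambda^{C\beta}-1\le C\beta\Lambda^{1/4}.$$
We use the first bound in $B_{d(x)/2}(x)$, and the second one, together with \eqref{layer}, in the rest of $\Om$. This gives
$$\Ds P\ge(\kappa-C\beta d^{-q})P.$$
By \eqref{kill} we can fix $\beta$ and $d_\e$ so that the factor in parentheses is at least $\kappa/2$ in $\Om$, and at least $(1+\e)^{-1}k_sd^{-q}$ in $\{d<d_\e\}$. In the latter set,
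$$|\n P|^q\le(q'/b)^qP|\n\sigma|^q\le(1+\e)^{-2}k_sPd^{-q}.$$
In $\{d\ge d_\e\}$ we have $P\to0$ uniformly and $|\n P|^q\le CP^q$. So, for large $S$,
\begin{equation}\label{Psup}
\Ds P\ge(1+\e)|\n P|^q\quad\text{in }\Om.
\end{equation}

\textsc{Second step: correction of the boundary decay.}
The function $P$ vanishes too slowly at $\partial\Om$, so we modify it where it is small. For a small constant $\eta>0$, let
$$E=\{P\ge\eta/2\},\qquad E^*=\bigcup_{z\in E}B_{d(z)/2}(z),\qquad H=S^{q'+1}\G[d^{-q}\mathbf 1_{E^*}].$$
Let $\Psi(t)=2t-t^q/q$ on $[0,1]$, continued with slope $1$ for $t\ge1$. Then $\Psi$ is concave and $t\le\Psi(t)\le2t$. Put $\tilde P=\eta\Psi(H)$.

If $B_{d(x)/2}(x)$ meets $E^*$, then \eqref{G1} gives $H(x)\ge cS^{q'+1}$. Since $P\le CS^{q'}$, we get $\tilde P(x)>2P(x)$ for large $S$.

Suppose now that $\tilde P(x)\le2P(x)$. Then $B_{d(x)/2}(x)$ misses $E^*$. So $H$ is $s$-harmonic near $x$, and $|\n H|\le CH/d$ at $x$ by \eqref{G2}. Also $x\notin E$, so $H(x)\le1$. Using the concavity of $\Psi$ and the fact that $H=0$ outside $\Om$, we get at $x$
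\begin{equation}\label{Qsup}
\Ds\tilde P\ge\eta\kappa\big(\Psi(H)-H\Psi'(H)\big)=\frac{\eta\kappa H^q}{q'}\ge2|\n\tilde P|^q,
\end{equation}
provided $\eta$ was fixed small enough.

We glue $P$ and $\tilde P$ with a smooth minimum. Let $\pi$ be a smooth probability density supported in $(\frac12,2)$, with mean $1$. Put
$$\mathfrak m(t_1,t_2)=\int\min\{t_1,zt_2\}\,\pi(z)\,dz,\qquad U=\mathfrak m(P,\tilde P).$$
The function $\mathfrak m$ is concave and homogeneous of degree one. Its partial derivatives are nonnegative, and their sum is at most $1$. Moreover $U\le\min\{P,\tilde P\}$, and $U=P$ where $\tilde P\ge2P$. So $U\in\mathcal C^{1,1}_{loc}(\Om)$, and \eqref{Psup} and \eqref{Qsup} give
\begin{equation}\label{Usup}
g:=\Ds U\ge\partial_1\mathfrak m\,\Ds P+\partial_2\mathfrak m\,\Ds\tilde P\ge(1+\e)|\n U|^q,
\end{equation}
where the term with $\tilde P$ is absent if $\tilde P>2P$.

By (R), $U=\G[g]$. By homogeneity, $|\n U|\le CU/d$. Since $E^*\subset\subset\Om$, we have $U\le\tilde P\le C_Sd^s$. Since $U\le P$, we have $\n U\to0$ locally uniformly in $\Om$.

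\textsc{Third step: the mass of $g$ tends to zero.}
Applying \eqref{mass} to $U$ and to $H$, we find
$$\int_\Om g\le C\int_\Om Hd^{-q}\le CS^{q'+1}\int_{E^*}d^{-q}.$$
On $E^*$ we have $\sigma\ge-C$, that is, $\varrho^2\le CRd$. Hence $r\le\varrho\le CR$ there, and $E^*$ splits into at most $CS$ parts on which $t\le\varrho<2t$, with $r\le t\le CR$. On such a part, $d\ge ct^2/R$ and $|x-x_0|\le\ell+Ct$. By \eqref{layer}, its contribution to $\int d^{-q}$ is at most
$$C(\ell+t)^{N-1}(t^2/R)^{1-q}\le C\ell^{N-1}(r^2/R)^{1-q}+CR^{N-q}\le Ce^{-\e(N-q)S}.$$
In the first inequality we used $r\le\ell$ and the monotonicity of $t\mapsto t^{N+1-2q}$. Thus $\int_\Om g\to0$, and so $U\to0$ in $L^1(\Om)$.

\textsc{Fourth step: conclusion.}
We have $|\n v+\n U|^q\le(1+\e)|\n U|^q+C_\e|\n v|^q$. Since $q(1-s)<\frac12$, the last term is at most $e_v/2$ in a fixed neighborhood of $\partial\Om$. Outside that neighborhood, $\n U\to0$ uniformly. By \eqref{Usup} and the third step, $v+U\in X_0$ for large $S$.

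The set $\{x\in\Om:|x-x_0|<\ell,\ r/4<d<r/2\}$ has measure at least $c\,\ell^{N-1}r=c\,e^{-(\gamma_*+N\e)S}$. On it $\sigma\ge S-C$. So it is contained in $E$, and there $U=P\ge((S-C)/b)^{q'}$. Therefore
$$\int_\Om\exp\big(a(v+U)^{1/q'}\big)\ge c\,\exp\big((a/b-\gamma_*-N\e)S\big)\to\infty.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{opt}}
Let $X$ be the closure of $X_0$ in $L^1(\Om)$. It is a complete metric space and a bounded subset of $W_0^{1,q}(\Om)$. The map $\n:X\to L^q(\Om;\ren)$ is the pointwise limit of its mollifications, which are continuous. By Baire's theorem, its points of continuity form a residual subset of $X$.

Let $u$ be such a point, and take $v_n\in X_0$ with $v_n\to u$. Choose $\chi_n$ as in Lemma \ref{osc}, with $\int\chi_n\ge\frac14\int e_{v_n}$. That lemma provides $\tilde v_n\in X_0$ with $\tilde v_n\to u$ and
$$\frac{c_0}8\int_\Om e_{v_n}\le\int_\Om|\n\tilde v_n-\n v_n|^q.$$
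By continuity at $u$, the right-hand side tends to zero and $\n v_n\to\n u$ in $L^q$. Hence $g_{v_n}\to|\n u|^q+\lambda f$ in $L^1(\Om)$. So $u$ is a weak solution to \eqref{P}.

Now let $B\subset\subset\Om$ be a ball, and let $a>a_*$, $p>q$ and $k\in\mathbb N$. Each of the conditions
$$\int_Be^{Nu/c_*}\le k,\qquad\int_\Om\exp(au^{1/q'})\le k,\qquad\int_B|\n u|^p\le k$$
defines a closed subset of $X$, by lower semicontinuity. The first two have empty interior by Lemmas \ref{log} and \ref{bdry}. For the third, we apply Lemma \ref{osc} with $\chi\not\equiv0$ supported in $B$. Since $|Z_h|\to0$, H\"older's inequality gives $\|\n v_h\|_{L^p(B)}\to\infty$, so this set has empty interior too.

It suffices to consider countably many $B$, $a$, $p$ and $k$. So the weak solutions that satisfy (1)--(3) are residual in $X$, and in particular they exist. \qed

\section{Some open problems.}\label{S6}

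\begin{enumerate}
\item Theorems \ref{glob} and \ref{opt} do not decide the endpoint $a=a_*$.
\item By Theorem \ref{opt}, the analogue of \eqref{local} can only hold locally. Is $e^{\alpha u}\in H^s_{loc}(\Om)$ for all $\alpha<\frac{N-2s}{2c_*}$? Theorem \ref{int} gives exactly the summability that the Sobolev inequality would then imply, but we have not proved the energy estimate.
\item It would be interesting to parametrize all weak solutions to \eqref{P} by singular measures, as is done in \cite{ADP} for $s=1$.
\end{enumerate}

\end{document}
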